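\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\TA}{\mathrm{TA}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\restr}{\mathbin{\upharpoonright}}

\title{When satisfaction is absolute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Yang proved that two models of set theory can share their natural numbers while disagreeing about arithmetic truth. We determine exactly when this happens, for models of any cardinality. A model $M$ of $\ZFC$ has such a rival if and only if some piecewise coded subset of $\N^M$ violates induction. The rival can then be taken elementarily equivalent to $M$, and there are as many rival theories of truth as there are piecewise coded sets. We also characterize the cuts at which disagreement can begin, both in the arithmetic hierarchy and in its transfinite continuation. It follows that the absoluteness of arithmetic truth entails the absoluteness of iterated truth at every level below $\varepsilon_0$, but not at $\varepsilon_0$. The characterization of the cuts extends to satisfaction in $V_\delta$ for every limit ordinal $\delta$, and in $H_\kappa$ whenever $\kappa^{<\kappa}=\kappa$.
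\end{abstract}

\maketitle

\section{Introduction}

Does a universe of sets settle its arithmetic truths merely by settling what its natural numbers are? Hamkins and Yang \cite{HY} showed that it need not. According to their main theorem, each consistent extension of $\ZFC$ has a pair of models with one and the same structure $\seq{\N,+,\cdot,0,1,<}$ and with different opinions about which sentences hold there. Their direct proof starts from any countable $\omega$-nonstandard model and moves its truth predicate by an automorphism of the numbers.

One would like to know what is responsible for the phenomenon. Nonstandardness is necessary, but it is not sufficient, since truth is absolute whenever the numbers are $\omega_1$-like. Countability supplies automorphisms, but an uncountable model may have none. In this article we give a necessary and sufficient condition that applies to every model of set theory, and we find where the disagreement can begin and how many alternatives there are.
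\begin{itemize}
\item Arithmetic truth is absolute for a model of set theory exactly when all the piecewise coded subsets of its numbers satisfy induction.
\item The number of theories of arithmetic truth over those numbers is either one or the number of piecewise coded sets. In particular it is never two.
\item The cuts at which disagreement can begin, in the finite or the transfinite hierarchy of truth, are exactly the limits of piecewise coded descending sequences.
\item Absoluteness of arithmetic truth propagates through the iterated truth hierarchy below $\varepsilon_0$, and this bound is sharp.
\end{itemize}
The main theorems are stated in section \ref{S.main} and proved in sections \ref{S.main} through \ref{S.proof}. We apply them in section \ref{S.specific}, and we treat $V_\delta$ and $H_\kappa$ in section \ref{S.rank}.

Let us first say what is owed to earlier work. Incompatible truth predicates go back to Krajewski \cite{Kra}, and the countable case has been studied thoroughly. Kossak \cite{Kos85} and Kossak and Kotlarski \cite{KK88} obtained continuum many inductive satisfaction classes on countable models, Wcis\l o \cite{Wci} studied non-inductive ones, and Enayat \cite{Ena} characterized the countable models of arithmetic that arise from models of set theory. The closest predecessor of our result on cuts is the theorem of Kossak and Kotlarski \cite{KK92}, reported in \cite{HY}, which gives two full inductive satisfaction classes whose disagreement reaches down to the standard cut. (Corollary \ref{C.kappa} shows that such a statement needs a hypothesis like countability.) That two jointly inductive truth predicates coincide is folklore; see \cite[lemma 5.3]{CK}. This is the easy half of theorem \ref{T.criterion}. Our contribution is the converse, for arbitrary models and with the whole set theory preserved, together with the exact cuts and the exact count.

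The proofs borrow two ideas. Cofinal sets of bounded size were used by Kossak \cite{Kos90} and by Fiori-Carones, Ko\l odziejczyk, Wong and Yokoyama \cite{FKWY} to build isomorphisms of countable models of weak arithmetic. Ranking the nodes of a tree along an order that only appears well-founded, and then descending through the ranks, is the method of pseudohierarchies, as in Harrison \cite{Har}. Approximations to satisfaction classes by games appear in \cite{KK92}.

\section{Indefinite truth is a failure of induction}\label{S.main}

Throughout, $M$ is a model of $\ZFC$ of any cardinality, and $N=\N^M$ is its structure of arithmetic. We identify the sets and structures of a model with their extensions, and the word \emph{standard} always refers to the metatheory. A \emph{companion} of $M$ is a model $M'\models\ZFC$ with
$$\seq{\N,+,\cdot,0,1,<}^{M'}=\seq{\N,+,\cdot,0,1,<}^{M}.$$
Let $\TA^M$ be the set of arithmetic sentences that $M$ regards as true. Arithmetic truth is \emph{absolute for $M$} if $\TA^{M'}=\TA^M$ for every companion $M'$.

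As is usual in the model theory of arithmetic \cite{KS}, a set $X\subseteq N^k$ is a \emph{class} of $N$ if it is piecewise coded, meaning that each bounded part $X\cap[0,a)^k$ is coded in $N$, or equivalently is a finite set of $M$. It is \emph{inductive} if $\seq{N,X}$ satisfies induction in the expanded language. Every set of numbers belonging to a companion is inductive, and every inductive set is a class. A class has \emph{size at most $c$}, where $c\in N$, if each of its bounded parts has at most $c$ elements as counted in $N$. It is \emph{short} if this holds for some $c$. For example, a cofinal $\omega$-sequence in a nonstandard model is a short cofinal class. A \emph{truth predicate} is a set of sentences of $N$ that obeys the Tarskian clauses for all sentences of $N$.

\begin{theorem}\label{T.criterion}
The following are equivalent for every model $M\models\ZFC$.
\begin{enumerate}
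\item Some companion of $M$ disagrees with $M$ about arithmetic truth.
\item Some companion elementarily equivalent to $M$ does so.
\item $\N^M$ has more than one inductive truth predicate.
\item $\N^M$ has a class that is not inductive.
\item $\N^M$ has a short cofinal class.
\end{enumerate}
When these hold, the number of theories $\TA^{M'}$ equals the number of classes of $\N^M$, whether $M'$ ranges over all companions or only over those elementarily equivalent to $M$.
\end{theorem}

Every consistent extension of $\ZFC$ has a countable $\omega$-nonstandard model, and such a model satisfies (5). So the theorem includes the main theorem of \cite{HY}. We shall derive it from a finer result, which also covers the transfinite hierarchy.

Given a well-order $\lhd$ of $\N$ and a parameter $P\subseteq\N$, define in $\ZFC$ the \emph{jump hierarchy}
$$J_\xi=(P\oplus{\lhd}\oplus J_{\lhd\xi})',\qquad\text{where}\quad J_{\lhd\xi}=\{\seq{\eta,n}\mid \eta\lhd\xi,\ n\in J_\eta\},$$
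and let $J=\{\seq{\xi,n}\mid n\in J_\xi\}$. We use the Cantor pairing function. When $\lhd$ is $<$ and $P$ is empty, Post's theorem makes $J_n$ uniformly Turing equivalent to $\Sigma_{n+1}$ truth, and $J$ equivalent to $\TA$. Along a longer order, each block of $\omega$ jumps amounts to one more truth predicate. Thus we have the iterated truth hierarchy, refined by quantifier complexity.

Oracle computations are described by a fixed first-order formula about $N$ and the oracle. Companions that share an oracle therefore agree about its jump and about everything it computes. In the case just mentioned, they agree on $J_n$ exactly when they agree on $\Sigma_{n+1}$ truth, and on $J$ exactly when they agree on $\TA$.

Suppose now that $P,\lhd\in M$ and that $M$ regards $\lhd$ as a well-order of $\N$. A companion $M'$ is \emph{suitable} if it contains $P$ and $\lhd$ and also regards $\lhd$ as a well-order. Its \emph{agreement cut} is
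$$\{\xi\in N\mid J_\xi^{M'}=J_\xi^M\}.$$
This is an initial segment of $\lhd$, since each level uniformly computes the earlier ones. A function $h:N\to N$ is \emph{amenable} if each restriction $h\restr[0,a)$ is coded in $N$. A \emph{descent} is an amenable function having no $\lhd$-least value, and its \emph{limit} is the initial segment $\{\xi\mid \xi\lhd h(x)\text{ for all }x\}$.

\begin{theorem}\label{T.cuts}
Let $M$ be any model of $\ZFC$, let $P$ and $\lhd$ be as above, and let $I$ be a proper initial segment of $\seq{N,\lhd}$. Then $I$ is the agreement cut of a suitable companion if and only if $I$ is the limit of a descent.

In that case, the number of hierarchies $J^{M'}$ arising from suitable companions with agreement cut $I$ equals the number of classes of $N$. If $M$ is $\omega$-nonstandard, that many arise from companions with $\seq{M',P,\lhd}\equiv\seq{M,P,\lhd}$.
\end{theorem}

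The last sentence cannot be extended to $\omega$-standard models, since the theory of such a model determines its hierarchy along any computable order when $P$ is empty.

\begin{proof}[Proof of theorem \ref{T.criterion}, given theorem \ref{T.cuts}]
The implications $(2\to1\to3)$ are immediate.

$(3\to4)$ The join of two inductive truth predicates is a class. If it is inductive, then induction on the depth of sentences shows that the two predicates are equal.

$(4\to5)$ Assume that every short class is bounded. We claim that the projection of a class $X\subseteq N^{k+1}$ is a class. Fix $a\in N$, and let $W$ consist of those $y$ that are, for some $\vec x<a$, least with $(\vec x,y)\in X$. Least witnesses exist because the bounded parts of $X$ are coded. For the same reason $W$ is a class, and it has size at most $a^k$. So $W$ is bounded, and the part of the projection below $a$ can be read off from a bounded part of $X$. This proves the claim. The classes include the graphs of the arithmetic operations, and they are closed under Boolean operations and under adding, permuting and identifying variables. So every set definable from a class, with parameters, is a class. Since a nonempty class of numbers has a least element, every class is inductive.

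$(5\to2)$ If $X$ is cofinal and has size at most $c$, then
$$h(x)=c-|X\cap[0,x)|$$
is a descent in the order $<$. In particular, $N$ is nonstandard. Theorem \ref{T.cuts}, with $P$ empty, gives (2) and provides as many theories $\TA^{M'}$ as there are classes. There can be no more, because each of these theories is a class.
\end{proof}

\section{Building a universe over a given structure}\label{S.build}

Without automorphisms we need another source of companions. One difficulty is that the complete theory of $M$ need not be coded in $M$, so that no single construction inside $M$ can take account of it. The next proposition reduces the problem to the theory of one set-sized structure. Recall that the \emph{standard system} of a nonstandard model of arithmetic is the family of standard parts of its coded sets.

\begin{proposition}\label{P.build}
Suppose that $M$ is $\omega$-nonstandard and that $\cA\in M$ is a structure in a standard finite language, in which $\N^M$ and a pairing function are definable by standard formulas without parameters. Then $\cA$ has an expansion $\cA^*\in M$ by two relations with the following property. If $\cB^*\equiv\cA^*$ and the standard system of the numbers of $\cB^*$ includes that of $\N^M$, then the reduct $\cB$ of $\cB^*$ to the language of $\cA$ is an element of a model $M'$ with $\seq{M',\cB}\equiv\seq{M,\cA}$.
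\end{proposition}

\begin{proof}
For any structure $\cC\in M$ of the kind described, choose in $M$ a list $\seq{X_e\mid e\in\N}$ of subsets of $\cC$ such that every sentence true in some expansion $\seq{\cC,X}$ is true in some $\seq{\cC,X_e}$. Let $\cC^*$ be the expansion of $\cC$ by the relation $x\in X_e$ and the relation $\Sat(e,\varphi)$, which holds when $M$ believes that $\seq{\cC,X_e}\models\varphi$.

Suppose that $\cD^*\equiv\cC^*$, that its standard system includes that of $\N^M$, and that $\cD$ is its reduct to the language of $\cC$. We claim that for every expansion $\cC^+\in M$ of $\cC$ by a standard finite number of relations, $\cD$ has an expansion elementarily equivalent to $\cC^+$. By pairing, we may assume that $\cC^+=\seq{\cC,X}$ with $X$ unary. The theory $\Gamma$ of this structure is the standard part of a set in $M$, and so it is coded by a number $g$ of $\cD^*$. For each standard $k$,
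$$\cD^*\models\exists e\,\forall\varphi<k\,\bigl(\varphi\in g\to\Sat(e,\varphi)\bigr),$$
because this is equivalent to a sentence, listing finitely many members of $\Gamma$, that holds in $\cC^*$. Since $\cC^*$ satisfies induction over its numbers, so does $\cD^*$. Overspill therefore gives a single $e$ with $\Sat(e,\varphi)$ for all $\varphi\in\Gamma$. For each standard $\varphi$, the biconditional $\forall e\,(\Sat(e,\varphi)\leftrightarrow\varphi(X_e))$ passes from $\cC^*$ to $\cD^*$. So $\seq{\cD,X_e^{\cD^*}}\models\Gamma$, as claimed.

Now let $\cB^*$ be as in the proposition, and let $R_0,R_1,\dots$ be any external $\omega$-sequence of relations on $\cA$, each belonging to $M$. Put $\cA_k=\seq{\cA,R_0,\dots,R_{k-1}}$ and $\cB_0^*=\cB^*$. Given $\cB_k^*\equiv\cA_k^*$, apply the claim to the expansion $\cA_{k+1}^*$ of $\cA_k$. This expands $\cB_k$ to a structure $\cB_{k+1}^*\equiv\cA_{k+1}^*$. The two auxiliary relations are replaced at each step, but the interpretation of each $R_k$ is permanent. Hence $\cB$ expands to a model of the theory of $\seq{\cA,R_0,R_1,\dots}$.

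It remains to choose the relations. Let $k_0$ bound the quantifier ranks of the set-theoretic formulas that read off the domain and the atomic relations of a structure in the language of $\cA$. By reflection and the L\"owenheim--Skolem theorem in $M$, there are sets $K_{k_0}\subseteq K_{k_0+1}\subseteq\cdots$, each in $M$ and there equinumerous with $\cA$, such that $K_k$ contains $\cA$ and all its elements, and $\seq{K_k,\in}$ is elementary in $M$ for formulas of quantifier rank at most $k$. Choose a bijection $b_k\in M$ from the domain of $\cA$ onto $K_k$. Let $E_k$ be the pullback of $\in$ along $b_k$, let $a_k=b_k^{-1}(\cA)$, let $\nu_k$ be the restriction of $b_k^{-1}$ to the domain of $\cA$, and let $j_k=b_{k+1}^{-1}\circ b_k$. The first-order theory of $\cA$ with all these objects records the following facts.
\begin{enumerate}
\item[(i)] The map $j_k$ embeds $E_k$ into $E_{k+1}$, preserving formulas of quantifier rank at most $k$, with $j_k(a_k)=a_{k+1}$ and $j_k\circ\nu_k=\nu_{k+1}$.
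\item[(ii)] Under $E_k$, the point $a_k$ satisfies the same formulas of quantifier rank at most $k$ as $\cA$ does in $M$.
\item[(iii)] The map $\nu_k$ is an isomorphism of the underlying structure onto the structure that $a_k$ represents under $E_k$.
\end{enumerate}
Expand $\cB$ to a model of this theory, and let $\seq{M',a}$ be the direct limit of the resulting system. By (i) and the elementary chain argument, the $k$th structure embeds into $M'$ preserving formulas of quantifier rank at most $k$. So $\seq{M',a}\equiv\seq{M,\cA}$ by (ii). By (iii), the structure that $a$ represents in $M'$ is isomorphic to $\cB$, and after renaming elements it is $\cB$.
\end{proof}

\section{Disagreement can begin at any descent}\label{S.proof}

We now prepare the proof of theorem \ref{T.cuts}. Fix $M$, $P$ and $\lhd$, and write $J$ for $J^M$.

A \emph{node} is a pair $(\sigma,\tau)$ of sequences of equal length, coded in $N$, with $\sigma$ binary. We regard $\sigma$ as a \emph{guess} at an initial segment of $J$. Its $\xi$th column is the string $n\mapsto\sigma(\seq{\xi,n})$, and the node is \emph{correct at $\xi$} if this column is an initial segment of the characteristic function of $J_\xi$. A \emph{branch} through a tree $T$ of nodes is a pair $(Z,g)$, consisting of a class and an amenable function, all of whose initial segments lie in $T$. A branch need not belong to $M$.

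\begin{lemma}\label{L.tree}
If $M$ is $\omega$-nonstandard, there is a tree $T\in M$ such that:
\begin{enumerate}
\item In $M$, the tree $T$ is computable from $P\oplus{\lhd}$ and has a branch of the form $(J,g)$.
\item For every branch $(Z,g)$ of $T$ there is a suitable companion $M'$ with $J^{M'}=Z$ and $\seq{M',P,\lhd}\equiv\seq{M,P,\lhd}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA=\seq{N,P,\lhd,J}$, and take $\cA^*$ from proposition \ref{P.build}. Let $t$ be the set of sentences below some nonstandard bound that $M$ regards as true in $\cA^*$. It is finite in $M$ and includes the standard theory of $\cA^*$.

Consider the following requirements on a set $Z$, relations $B_1$ and $B_2$, a set $S$ of sentences in the language of $\cA^*$, and a function $w$:
\begin{itemize}
\item each member of $t$ is in $S$;
\item $S$ obeys each instance of the Tarskian clauses for atomic sentences and for connectives, over $\seq{N,P,\lhd,Z,B_1,B_2}$;
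\item if $\varphi(\bar n)\in S$, then $\exists x\,\varphi\in S$;
\item if $\exists x\,\varphi\in S$ and $n=w(\exists x\,\varphi)$, then $\varphi(\bar n)\in S$.
\end{itemize}
Code $B_1$, $B_2$, $S$ and $w$ pointwise by one function $g$. In $M$ we then have a computable list of requirements, each consulting finitely many values of $P$, $\lhd$, $Z$ and $g$. Put a node of length $n$ into $T$ if the values that it specifies for $Z$ and $g$ do not already violate one of the first $n$ requirements. The truth predicate of $\cA^*$ in $M$, with least witnesses, gives (1).

Any branch meets all the requirements, since a violation would appear in one of its initial segments. So it yields a structure $\cB^*=\seq{N,P,\lhd,Z,B_1,B_2}$ with a truth predicate $S\supseteq t$. By induction in the metatheory, $S$ is correct about all numerical instances of standard formulas. Hence $\cB^*\equiv\cA^*$. Proposition \ref{P.build} provides $M'$ with $\seq{M',\cB}\equiv\seq{M,\cA}$. This model believes that $N$ is its structure of arithmetic, that $\lhd$ is a well-order, and that $Z$ is the jump hierarchy.
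\end{proof}

The heart of the argument is the next lemma. It says that by giving up a fixed amount of correctness, we can extend a node as far as we like and introduce an error in as many ways as we like. For $\omega$-nonstandard $M$, write $\eta\ll\xi$ if $\eta\lhd\xi$ and at least four points lie strictly between them.

\begin{lemma}\label{L.split}
With $M$ and $T$ as in lemma \ref{L.tree}, there is in $M$ a sequence of sets $T_\xi\subseteq T$, each containing the empty node, such that:
\begin{enumerate}
\item[(a)] Every node of $T_\xi$ is correct at every $\eta\lhd\xi$.
\item[(b)] If $\eta\ll\xi$, $s\in T_\xi$ and $m\in N$, then there is a coded list of $m$ extensions of $s$ in $T_\eta$ with pairwise incompatible guesses, each of length at least $m$ and each incorrect at some level ${}\unlhd\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $M$. By recursion on $\xi$, put $s\in T_\xi$ if $s\in T$, if $s$ is correct at every $\eta\lhd\xi$, and if $s$ has arbitrarily long extensions in $T_\eta$ whenever $\eta\lhd\zeta\lhd\xi$ for some $\zeta$. These sets decrease with $\xi$ and satisfy (a). By induction, each contains all initial segments of the branch $(J,g)$.

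We claim that $T_\xi$ is computable from $J_\xi$, uniformly in $\xi$. Suppose that a program $e$, given $\eta$ and the oracle $J_\eta$, decides $T_\eta$ for all $\eta\lhd\xi$. When $\eta\lhd\zeta\lhd\xi$, the assertion that $s$ has an extension in $T_\eta$ of length at least $n$ is $\Sigma_1$ in $J_{\lhd\zeta}$. It is therefore decided by one question to $J_\zeta$, computable from $e$, $\eta$, $s$ and $n$. So $T_\xi$ is $\Pi_1$ in $P\oplus{\lhd}\oplus J_{\lhd\xi}$, uniformly in $e$ and $\xi$, and is decided by $J_\xi$. The claim follows by the recursion theorem and induction on $\xi$.

For (b), choose $\eta\lhd\eta_1\lhd\eta_2\lhd\eta_3\lhd\eta_4\lhd\xi$. Let $W$ be the binary tree of all initial segments of the $\eta_2$th columns of the extensions of $s$ in $T_\eta$. This tree is computably enumerable in $J_\eta$, hence computable from $J_{\eta_1}$. Since $s\in T_\xi$, it has arbitrarily long extensions in $T_{\eta_3}\subseteq T_\eta$, and these are correct at $\eta_2$. So $J_{\eta_2}$ is a path through $W$. An isolated path through a binary tree is computable from the tree, whereas $J_{\eta_2}$ is not computable from $J_{\eta_1}$. Thus $W$ has infinitely many paths. Choose $m$ of them other than $J_{\eta_2}$, and a length $\ell\geq m$ at which they differ from one another and from $J_{\eta_2}$. The nodes that put these $m$ strings of length $\ell$ into $W$ are as required.
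\end{proof}

For $\omega$-standard models the corresponding facts come from hyperarithmetic theory. We use the lemma of Enderton and Putnam \cite{EP} (see also \cite[chapter III]{Sac}) in its relativized form: if $X\leq_T X_k$ and $X_{k+1}'\leq_T X_k$ for all $k<\omega$, then $X_0$ computes every set hyperarithmetic in $X$. For $\omega$-standard $M$, write $\eta\ll\xi$ if $\eta\lhd\xi$ and the interval between them is ill-founded in the metatheory.

\begin{lemma}\label{L.standard}
Suppose that $M$ is $\omega$-standard.
\begin{enumerate}
\item There is a tree $T$ such that every branch $(Z,g)$ has $Z=J^{M'}$ for a suitable companion $M'$, and there are sets $T_\xi\subseteq T$, each containing the empty node, that satisfy {\rm(a)} and {\rm(b)} of lemma \ref{L.split}.
\item If $I$ is an initial segment of $\lhd$ whose complement has no least element, then for every $\xi\notin I$ there is $\eta\notin I$ with $\eta\ll\xi$.
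\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hierarchies $J^{M'}$ of the countable suitable companions form a $\Sigma^1_1(P\oplus{\lhd})$ set, which contains $J$ by the L\"owenheim--Skolem theorem. Let $T$ be a tree computable from $P\oplus{\lhd}$ whose branches project onto this set. Let $T_\xi$ consist of the initial segments of those branches $(Z,g)$ whose $\xi$th column $Z_\xi$ is $J_\xi$. Agreement at one level implies agreement at the earlier ones, so (a) holds.

Suppose that $\eta\ll\xi$ and $s\in T_\xi$. The set
$$Q=\{Z_\xi\mid (Z,g)\text{ is a branch through }s\text{ with }Z_\eta=J_\eta\}$$
is $\Sigma^1_1(J_\eta)$ and contains $J_\xi$. If $Q$ were finite, then $J_\xi$ would be a $\Sigma^1_1(J_\eta)$ singleton, and so hyperarithmetic in $J_\eta$. Take $\zeta_0\rhd\zeta_1\rhd\cdots$ strictly between $\eta$ and $\xi$. The Enderton--Putnam lemma, applied to the sets $J_{\zeta_k}$, would give $J_\xi\leq_T J_{\zeta_0}$, which is false. So $Q$ is infinite. Long initial segments of branches witnessing $m$ members of $Q$ other than $J_\xi$ give (b).

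(2) In $M$, the order type of $[\eta,\xi)$ is a nonincreasing function of $\eta\unlhd\xi$, so it takes finitely many values. As $M$ is $\omega$-standard, there is a greatest value among those that are well-founded in the metatheory. Let $\eta_0$ be the first point at which that value is taken. The interval $[\eta_0,\xi]$ is well-founded, while the complement of $I$ has no least element. So some $\eta\lhd\eta_0$ lies outside $I$, and $\eta\ll\xi$ by the choice of $\eta_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T.cuts}]
Suppose first that $I$ is the agreement cut of $M'$, and fix $\xi_0\notin I$. Let $h(\seq{\xi,n})=\xi$ if the two models disagree about whether $n\in J_\xi$, and let $h(\seq{\xi,n})=\xi_0$ otherwise. This function is amenable because $J^M$ and $J^{M'}$ are classes, and its range is the complement of $I$. That complement has no least element, since models that agree on $J_{\lhd\xi}$ agree on $J_\xi$. So $h$ is a descent with limit $I$.

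Conversely, let $h$ be a descent with limit $I$. Take $T$ and the sets $T_\xi$ from lemmas \ref{L.tree} and \ref{L.split} if $M$ is $\omega$-nonstandard, and from lemma \ref{L.standard} otherwise. In either case, for each $\xi\notin I$ there is $\eta\notin I$ with $\eta\ll\xi$, and so there is $x$ with $h(x)\ll\xi$.

We shall make two recursions over $N$. If $N$ is standard, they are ordinary recursions. If $N$ is nonstandard, then the first $a$ steps, for any $a\in N$, use only objects of $M$ and bounded parts of classes and amenable functions, which also belong to $M$. So these steps can be carried out and verified by induction inside $M$. The results for different $a$ cohere, and their union is amenable. No induction is needed over the external objects as a whole.

The first recursion spaces out the descent. Let $f(0)=h(0)$. Let $f(x+1)$ be the $\lhd$-least value of $h$ on $[0,x]$ if that value is $\ll f(x)$, and let $f(x+1)=f(x)$ otherwise. Call $x$ a \emph{drop} in the former case. The function $f$ is nonincreasing, and its values lie outside $I$. If $\xi\notin I$ and $h(x)\ll\xi$, then $f(x+1)\lhd\xi$, for either $f(x)\lhd\xi$ already, or $x$ is a drop and $f(x+1)\unlhd h(x)$. So $f$ has limit $I$, and the drops are cofinal in $N$.

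For the second recursion, fix any class $Y\subseteq N$, and let $y_x<2^x$ be the binary code of $Y\cap[0,x)$. We define an increasing sequence of nodes $s_x\in T_{f(x)}$, starting with the empty node. If $x$ is not a drop, let $s_{x+1}=s_x$. If $x$ is a drop, apply (b) with
$$\xi=f(x),\qquad\eta=f(x+1),\qquad s=s_x,\qquad m=2^x.$$
Among the lists $t_0,\dots,t_{m-1}$ as in (b), take the one with least code, and let $s_{x+1}=t_{y_x}$.

The drops are cofinal, so the lengths of the $s_x$ are unbounded, and their union is a branch $(Z,g)$ of $T$. Hence $Z=J^{M'}$ for a suitable companion $M'$, with $\seq{M',P,\lhd}\equiv\seq{M,P,\lhd}$ in the $\omega$-nonstandard case. If $\xi\in I$, then every $s_x$ is correct at $\xi$ by (a), and so $J^{M'}_\xi=J_\xi$. If $\xi\notin I$, there is a drop $x$ with $f(x)\unlhd\xi$. Then $s_{x+1}$ is incorrect at some level ${}\unlhd\xi$, and so $\xi$ is outside the agreement cut. Thus the agreement cut is exactly $I$.

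Finally, suppose that $Y\neq Y'$ are classes. There is a least drop $x$ with $y_x\neq y'_x$, since such drops form a nonempty class. The two constructions agree up to $x$ and then select different members of the same list. These have incompatible guesses, so the resulting hierarchies differ. There are therefore at least as many hierarchies as classes, and there are no more, since each hierarchy is a class.
\end{proof}

\section{Definiteness and indefiniteness in specific models}\label{S.specific}

The criterion can be read one quantifier level at a time.

\begin{corollary}\label{C.level}
Let $M\models\ZFC$ and $c\in\N^M$. Some companion disagrees with $M$ about a $\Sigma_c$ sentence if and only if $\N^M$ has a cofinal class of size at most $c$.
\end{corollary}

\begin{proof}
Use the order $<$, with $P$ empty. An agreement cut contains $0$ and is closed under successor, so it consists exactly of the $n$ for which the models agree on $\Sigma_n$ truth. A cofinal class $X$ of size at most $c$ gives the descent $c-|X\cap[0,x)|$, whose limit omits $c$. Conversely, if the limit of a descent $h$ omits $c$, then the points at which $h$ attains a new minimum smaller than $c$ form a cofinal class of size at most $c$.
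\end{proof}

When the numbers have countable cofinality, descents are easy to describe, however large the model may be.

\begin{corollary}\label{C.cofinality}
Suppose that $\N^M$ has countable cofinality. For any $P$ and $\lhd$, the proper agreement cuts are exactly the initial segments whose complements have a coinitial strictly decreasing $\omega$-sequence. In particular:
\begin{enumerate}
\item If $M$ is $\omega$-nonstandard, arithmetic truth is not absolute for $M$.
\item If $\N^M$ is countable and nonstandard, then for every proper cut $I$ of $\N^M$ there are continuum many companions $M'\equiv M$, with distinct theories of arithmetic truth, that agree with $M$ on $\Sigma_n$ truth exactly for $n\in I$.
\item If $M$ is $\omega$-standard, every proper initial segment of $\lhd$ whose complement has no least element is the agreement cut of another $\omega$-model of $\ZFC$.
\end{enumerate}
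\end{corollary}

\begin{proof}
Let $0=a_0<a_1<\cdots$ be cofinal in $N$. For a descent $h$, the least values of $h$ on the intervals $[0,a_k]$ are coinitial in its range, and they have a coinitial strictly decreasing subsequence. Conversely, given $\xi_0\rhd\xi_1\rhd\cdots$, the function with value $\xi_k$ on $[a_k,a_{k+1})$ is a descent. Now apply theorem \ref{T.cuts}. For (1), use the sequence $c,c-1,c-2,\dots$ with $c$ nonstandard.
\end{proof}

At uncountable cofinality both alternatives occur, and the theory, cardinality and cofinality together do not decide between them. We use the MacDowell--Specker theorem \cite[theorem 2.2.8]{KS}, by which every model of arithmetic with full induction in a countable language has a proper elementary end extension of the same cardinality. By iteration, a countable such model has, for any uncountable $\kappa$, an elementary extension that is \emph{$\kappa$-like}: it has cardinality $\kappa$ and all its proper initial segments are smaller.

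\begin{corollary}\label{C.kappa}
For each uncountable regular $\kappa$, every consistent extension of $\ZFC$ has elementarily equivalent models $M_1$ and $M_2$, whose natural numbers have cardinality and cofinality $\kappa$, such that arithmetic truth is absolute for $M_1$ and is not absolute for $M_2$.
\end{corollary}

\begin{proof}
Let $M_0$ be a countable $\omega$-nonstandard model of the theory, and let $\cA=\N^{M_0}$. Apply proposition \ref{P.build} to a $\kappa$-like elementary extension of $\cA^*$, obtaining $M_1\equiv M_0$ with $\kappa$-like numbers. A class $X$ of size at most $c$ injects into $[0,c]$ by the map $x\mapsto|X\cap[0,x)|$. So it has cardinality less than $\kappa$ and is bounded. By theorem \ref{T.criterion}, truth is absolute for $M_1$.

For $M_2$, let $X$ be a short cofinal class of $\cA$. This is a first-order property of $\seq{\cA,X}$. An elementary chain of length $\kappa$ gives an elementary extension of $\seq{\cA^*,X}$ of cardinality and cofinality $\kappa$. Apply proposition \ref{P.build} and theorem \ref{T.criterion} again.
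\end{proof}

Hamkins and Yang \cite[section 3]{HY} expected indefiniteness to arise also in the transfinite part of the iterated truth hierarchy. If arithmetic truth is not absolute for $M$, then indefiniteness can begin at any successor stage: apply theorem \ref{T.cuts} to the order $<$, with $P$ coding the notations and the truth predicates already formed. More surprisingly, it can arise in the transfinite even when arithmetic truth is absolute.

Let $\lhd$ be the usual primitive recursive well-order of $\N$ of type $\varepsilon_0$, and let $P$ be empty, so that $J$ represents $0^{(\varepsilon_0)}$ and every companion is suitable. We use two classical facts. By Gentzen's theorem, Peano arithmetic with an extra predicate proves transfinite induction in the expanded language up to each standard notation $\xi$; see \cite{Poh}. By Kreisel's theorem, adding a true $\Sigma^1_1$ sentence $\psi$ to $\ACA$ does not raise its proof-theoretic ordinal $\varepsilon_0$, so that $\ACA+\psi$ does not prove that $\lhd$ is well-founded; see \cite[theorem 1.2]{Wal}.

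\begin{corollary}\label{C.epsilon}\
\begin{enumerate}
\item If arithmetic truth is absolute for $M$, then all companions of $M$ agree on $J_\xi$ for every standard notation $\xi$ below $\varepsilon_0$.
\item Every consistent extension of $\ZFC$ has a model for which arithmetic truth is absolute, but which disagrees with an elementarily equivalent companion about $0^{(\varepsilon_0)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For a companion $M'$, the class $J^M\oplus J^{M'}$ is inductive by theorem \ref{T.criterion}. Agreement below a level implies agreement at that level, so Gentzen's theorem applies.

(2) Take $M_0$ and $\cA^*$ as in the previous proof. Consider the theory consisting of the elementary diagram of $\cA^*$, induction in the language with a new function symbol $h$, and the sentence $\forall x\;h(x+1)\lhd h(x)$. A finite part of the diagram, with its constants and extra relations existentially quantified, is a $\Sigma^1_1$ sentence $\psi$ true in $M_0$. By Kreisel's theorem applied in $M_0$, that model regards
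$$\ACA+\psi+\text{``$\lhd$ has an infinite descending sequence''}$$
as consistent. So it is consistent, and by compactness our theory has a countable model. Pass to an $\omega_1$-like elementary extension. By proposition \ref{P.build}, its numbers are $\N^M$ for some $M\equiv M_0$, and arithmetic truth is absolute for $M$ as before. But $h$ is amenable, by induction, and is a descent in $\lhd$. Theorem \ref{T.cuts} gives the desired companion.
\end{proof}

\section{When truth in $V_\delta$ is absolute}\label{S.rank}

The method applies also to the larger structures considered in \cite{HY}. Call a set $U$ \emph{layered} if it is $V_\delta$ for a limit ordinal $\delta>\omega$, or $H_\kappa$ for an uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$. This includes the hereditarily countable sets under the continuum hypothesis, and $H_{\omega_2}$ when $2^{\aleph_1}=\aleph_2$. In this section, sentences may contain constants for elements of $U$, and they are themselves regarded as elements of $U$. A $\Sigma_n$ formula has $n$ alternating blocks of quantifiers, possibly empty and beginning with an existential block, followed by a bounded formula.

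\begin{theorem}\label{T.rank}
Suppose that $M\models\ZFC$, that $U$ is layered in $M$, and that $I$ is a proper cut of $\N^M$. The following are equivalent.
\begin{enumerate}
\item Some model $M'\models\ZFC$ has the same structure $\seq{U,\in}$ as a layered set, and agrees with $M$ on its $\Sigma_n$ satisfaction relation exactly for $n\in I$.
\item There is such a model with $\seq{M',U}\equiv\seq{M,U}$.
\item There is a function $h:U\to\N^M$, with $h\restr u\in U$ for every $u\in U$, such that $I$ is the set of numbers below all values of $h$.
\end{enumerate}
Consequently, all models having $U$ as a layered set agree on satisfaction in $U$ if and only if every function $h:U\to\N^M$ whose restrictions $h\restr u$ all lie in $U$ has a least value.
\end{theorem}

\begin{proof}
Satisfaction for bounded formulas is defined in $U$ by a fixed formula, since the satisfaction relations of the transitive members of $U$ belong to $U$. Also, a $\Sigma_{n+1}$ sentence is true just when some instance of its first block has a false $\Sigma_n$ negation. It follows that the levels on which two models agree always form a cut, so the last assertion of the theorem follows from the equivalence. It follows too, using Tarski's diagonal argument for the second claim, that there is a standard $r$ for which $\ZFC$ proves, for all layered $U$ and all $n$:
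\begin{itemize}
\item $\Sigma_n$ satisfaction is $\Sigma_{n+r}$-definable in $U$;
\item $\Sigma_{n+r}$ satisfaction is not $\Sigma_n$-definable in $U$, even with parameters.
\end{itemize}
Neither claim uses collection in $U$, and both persist when $r$ is increased.

The implication $(2\to1)$ is trivial. For $(1\to3)$, fix $c\notin I$. If the models disagree about a sentence $x$ that is $\Sigma_n$ for some $n$, let $h(x)$ be the least such $n$. Otherwise let $h(x)=c$. In both models $U$ is closed under subsets, so the sentences in $u$ that either model regards as true form an element of $U$. Hence $h\restr u\in U$, and $h$ is as required.

$(3\to2)$ Since $I$ is a proper cut, $M$ is $\omega$-nonstandard. Let $\cA=\seq{U,\in,\Tr}$, where $\Tr$ is truth in $\seq{U,\in}$ according to $M$. Take $\cA^*$ from proposition \ref{P.build}, and let $t\in U$ be its parameter-free theory in $M$. We work in $M$ until further notice.

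There is a well-order $\Lambda\subseteq U$ without a last element, definable in $U$ from a parameter, such that every function from a member of $U$ to $\Lambda$ belongs to $U$, together with an increasing chain $\seq{U_i\mid i\in\Lambda}$ of nonempty members of $U$ such that each member of $U$ is included in some $U_i$. Indeed, if $U=H_\kappa$, take $\Lambda=\kappa$ and the initial segments of an enumeration of $U$. This covers $V_\delta$ for inaccessible $\delta$. For any other limit $\delta>\omega$, we have $\operatorname{cof}(\delta)\leq|V_\beta|$ for some $\beta<\delta$. Then take $\Lambda\in V_\delta$ of order type $\operatorname{cof}(\delta)$, and a cofinal chain of rank-initial segments. The chain need not be definable in $U$.

A \emph{condition} is a tuple $(i,u,v,\rho)\in U$, where $i\in\Lambda$, $u\in U$, $\rho:u\to\Lambda$, and $v$ assigns truth values to those sentences in the language of $\cA^*$ that belong to $u$. We require that:
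\begin{itemize}
\item $v$ makes the members of $t\cap u$ true, is right about atomic sentences in $\in$ and $=$, and violates no Tarskian clause for a connective;
\item $v$ never makes $\varphi(a)$ true and $\exists x\,\varphi$ false;
\item if $v$ makes $\exists x\,\varphi$ true and $\rho(\exists x\,\varphi)\leq i$, then $v$ makes some instance $\varphi(a)$ true.
\end{itemize}
Thus $\rho$ sets deadlines for finding witnesses. One condition extends another if its $i$ is at least as large and its $u$, $v$ and $\rho$ extend those of the other. A condition is \emph{$n$-correct} if, for each $\Sigma_n$ sentence $x$ of $\seq{U,\in}$ such that the atomic sentence $\Tr(x)$ lies in $u$, the value $v(\Tr(x))$ is the truth value of $x$. It is \emph{extendible in} a set $C$ if, for all $j\in\Lambda$ and $w\in U$, it has an extension in $C$ with $i\geq j$ and $u\supseteq w$.

Let $C_0$ be the set of $0$-correct conditions. Let $C_{n+1}$ consist of the members of $C_n$ that are $(2n+2)$-correct and extendible in $C_n$. These sets are nonempty. To see this, give each true existential sentence of $\cA^*$, as its deadline, the least $j$ such that $U_j$ contains a true instance, and give all other members of $U$ a fixed deadline. Restricting these deadlines and actual truth to $U_i$, for $i\in\Lambda$, gives a chain of conditions, all of which lie in every $C_n$ by induction.

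Passing from $C_n$ to $C_{n+1}$ costs two quantifier blocks. So after increasing $r$ by a standard amount, each $C_n$ is $\Pi_{2n+r}$-definable in $U$ with parameters. Put $d=r+3$. We claim:
\begin{enumerate}
\item[$(*)$] For every $s\in C_{n+d}$ and $j\in\Lambda$, there is an extension of $s$ in $C_n$, with $i\geq j$ and $u\supseteq U_j$, that is not $2(n+d)$-correct.
\end{enumerate}
First extend $s$ to $s'\in C_{n+d-1}$ with $i\geq j$ and $u\supseteq U_j$. Let $q=2(n+d-2)=2n+2r+2$, and suppose that all extensions of $s'$ in $C_n$ were $q$-correct. Since $s'$ is extendible in $C_n$, a $\Sigma_q$ sentence $x$ would be true exactly when some extension of $s'$ in $C_n$ makes $\Tr(x)$ true. That would be a $\Sigma_{2n+r+1}$ definition of $\Sigma_q$ satisfaction, contrary to the choice of $r$. This proves $(*)$.

Now step outside $M$, and let $h$ be as in (3). Choose $c$ with $2c\notin I$, put $n_k=c-dk$, and let $L$ be the set of $k$ with $dk\leq c$ and $2n_k\notin I$. Because $I$ is a cut and $d$ is standard, $L$ is a cut, and the numbers $2n_k$ for $k\in L$ are coinitial in the complement of $I$. For $k\in L$, let $j_k$ be the least $j\in\Lambda$ such that $h$ takes a value at most $2n_k$ on $U_j$. This exists, and $\seq{j_k\mid k\leq l}\in M$ for each $l\in L$, because each $h\restr U_j$ belongs to $M$. The $j_k$ are cofinal in $\Lambda$, since the least value of $h$ on any $U_j$ lies outside $I$ and so exceeds $2n_k$ for some $k\in L$.

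Fix a well-order of $U$ in $M$ and a condition $s_0\in C_c$. For $k\in L$, let $s_{k+1}\in C_{n_{k+1}}$ be the first extension of $s_k$ provided by $(*)$ with $j=j_k$. Up to each $l\in L$, this recursion takes place in $M$. The union of the valuations is defined on every sentence, and every deadline is reached. So it is a truth predicate, containing $t$, for the expansion $\cB^*$ of $\seq{U,\in}$ that its atomic values describe. By induction on standard formulas, $\cB^*\equiv\cA^*$.

Let $Z$ be the interpretation of $\Tr$ in $\cB^*$. For each $k\in L$, the condition $s_k$ is $2n_k$-correct and $s_{k+1}$ is not. Hence $Z$ agrees with $\Tr$ on the $\Sigma_n$ sentences exactly for $n\in I$. Proposition \ref{P.build} gives a model $M'$ with $\seq{M',\cB}\equiv\seq{M,\cA}$. In it $U$ is layered and $Z$ is truth in $\seq{U,\in}$, which proves (2).
\end{proof}

\section{Conclusions}

At the end of their article, Hamkins and Yang imagine an opponent who argues for the definiteness of arithmetic truth by induction on the levels at which truth is definite. They reply that such an argument adds something to the definiteness of the numbers. Theorem \ref{T.criterion} identifies what must be added, if definiteness means agreement among the universes that share those numbers. It is induction for all piecewise coded sets. The opponent's argument uses no more than this, and no weaker assumption will do, since a single failure of it produces as many theories of truth as there could possibly be. By corollary \ref{C.epsilon}, the same assumption secures iterated truth at every standard level below $\varepsilon_0$, while leaving room for disagreement at $\varepsilon_0$.

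For arithmetic and its iterated truth hierarchies, the characterization applies to all models of $\ZFC$. For larger structures, our proof needs a chain of small pieces that exhausts the structure. We have not found the corresponding criterion for $V_\delta$ at successor $\delta$, or for $H_\kappa$ when $\kappa^{<\kappa}>\kappa$.

\end{document}
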